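# Generic supersymmetric truncation of the $\mathcal N=3$ dilaton Weyl multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two truncations of the four-dimensional $\mathcal N=3$ dilaton Weyl multiplet to $\mathcal N=2$ are known. We show that they are the end points of a third, generic truncation, in which the direction of the discarded supersymmetry depends on the fields. It gives Müller's $32+32$ off-shell Poincaré supergravity, whose dilaton measures the angle of that direction. Including the variant $\mathcal N=3$ dilaton Weyl multiplet, we find exactly four off-shell truncations. The fourth is a new $32+32$ multiplet with four two-form gauge fields. We then show, with all fermionic terms, that the $\mathcal N=2$ scalar-tensor multiplet is the ordinary tensor multiplet. The previously found $32+32$ Poincaré multiplet is therefore the standard Weyl multiplet coupled to a tensor multiplet. We prove that no local action for it, with any number of derivatives, describes pure $\mathcal N=2$ supergravity around Minkowski or anti-de Sitter space.

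## I. Introduction

Off-shell formulations of supergravity are useful because their transformation rules do not depend on the action. Invariants can then be added freely, which matters for higher-derivative corrections and for localization. Most such formulations come from the superconformal calculus, where a Weyl multiplet is coupled to compensators that fix the symmetries absent from the Poincaré theory. In four dimensions, the usual formulations of pure $\mathcal N=2$ supergravity have two compensators and $40+40$ components [2,3].

Besides the standard Weyl multiplet there are dilaton Weyl multiplets, first found in six dimensions [4]. To build one, the field equations of a matter multiplet are solved for fields of the standard Weyl multiplet, and conserved currents are written as curls of new gauge fields. For $\mathcal N=2$ this gives the vector-dilaton [5] and hyper-dilaton [6] Weyl multiplets. The first of these, coupled to a tensor multiplet, is Müller's $32+32$ Poincaré supergravity [5,7]. For $\mathcal N=3$ the construction has been carried out with one vector multiplet [8] and with two [9]. We call the results $\mathcal D_1$ and $\mathcal D_2$.

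Aikot and Sahoo truncated the $\mathcal N=3$ standard Weyl and vector multiplets to $\mathcal N=2$, and were led to an $8+8$ scalar-tensor multiplet [10]. Adhikari, Aikot, Krishnan, Sahoo and Shanmughan then truncated $\mathcal D_1$ by setting a fixed component of the supersymmetry parameter to zero [1]. Their truncation-I gives the vector-dilaton Weyl multiplet and a vector multiplet. Their truncation-II gives a $32+32$ multiplet that is gauge equivalent to a Poincaré multiplet. They proposed to build pure supergravity from it, and left the truncation of $\mathcal D_2$ open.

In this paper we extend these results in three ways.

First, we allow the discarded supersymmetry to point in any direction, possibly field dependent, and we treat $\mathcal D_1$ and $\mathcal D_2$ together. Table I lists all the off-shell truncations, in the sense defined in Section II. Each has $32+32$ components. Truncation-III is the generic truncation of $\mathcal D_1$, and the two of [1] are its degenerate cases.

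| Truncation | $(r_V,r_H)$ | Parent | $\mathcal N=2$ multiplet |
|---|---|---|---|
| I, found in [1] | $(1,0)$ | $\mathcal D_1$ | vector-dilaton Weyl + vector |
| II, found in [1] | $(0,1)$ | $\mathcal D_1$ | standard Weyl + tensor |
| III | $(1,1)$ | $\mathcal D_1$, $\mathcal D_2$ | vector-dilaton Weyl + tensor |
| IV | $(0,2)$ | $\mathcal D_2$ | multiplet with four two-forms |

*Table I: The off-shell truncations. The integers $r_V$ and $r_H$ count the on-shell vector multiplets and hypermultiplets absorbed in each.*

Second, we prove that the scalar-tensor multiplet is the tensor multiplet, as already used in the table. It follows that truncation-III is Müller's supergravity, which has a consistent two-derivative action with no further compensator.

Third, we prove that multiplets II and IV admit no action for pure supergravity. This answers the proposal of [1] in the negative.

We borrow several ideas. The triplet bilinear in a hypermultiplet is known to generate a linear multiplet [11], and the improved tensor multiplet action is dual to that of a free hypermultiplet [3,12]. Hypermultiplet flavour currents were traded for two-forms in [6]. Our obstruction adapts the relation between conserved two-forms and gauge parameters found in [13,14].

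Section II classifies the truncations and constructs truncation-III. Section III constructs multiplet IV. Section IV relates the scalar-tensor and tensor multiplets, and Section V proves the obstruction. The appendices give the notation and state the published results that we use.

## II. Supersymmetric truncation from $\mathcal N=3$ to $\mathcal N=2$

Locally and up to gauge transformations, a configuration of $\mathcal D_k$ consists of a standard Weyl background and $k$ solutions of the vector multiplet equations. Their scalars $\xi_I^{\mathcal A}$, $\mathcal A=1,\dots,k$, must be linearly independent at each point (Appendix B). In [1] the local $SU(3)$ is used to align these scalars. We use it to align the discarded supersymmetry.

### A. The truncation conditions

Consider a set of configurations on which, in some local $SU(3)$ frame,

$$\epsilon^3=0=\psi^3_\mu . \tag{1}$$

We require the set to be invariant under supersymmetry with arbitrary $\epsilon^i(x)$, $i=1,2$. The transformation may include compensating $SU(3)$ and $S$-transformations, with parameters linear in $\epsilon$ and covariant coefficients. This freedom is needed to cover the gauge-fixed rules of [1,8,9].

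Let $u_i(\epsilon)$ be the component of the compensating $SU(3)$ parameter that rotates $\psi_\mu^i$ into $\psi_\mu^3$. By (B1), invariance of (1) requires

$$0=-2V_\mu{}^3{}_i\,\epsilon^i+u_i(\epsilon)\psi^i_\mu-\varepsilon^{ij}(\bar\epsilon_i\psi_{\mu j})\Lambda_L-\tfrac18\varepsilon^{ij}\gamma\cdot T_i\,\gamma_\mu\epsilon_j-\gamma_\mu\eta^3(\epsilon). \tag{2}$$

Vary (2) with a second parameter $\epsilon'$ that vanishes at a chosen point, where $\partial_\mu\epsilon'=\sigma$ is arbitrary. At that point the only fields in (2) that change are $\psi_\mu^i$, by $2\sigma^i$, and $V_\mu{}^3{}_i$, by $u_i(\sigma)$. Hence

$$u_i(\epsilon)\,\sigma^i-u_i(\sigma)\,\epsilon^i=\varepsilon^{ij}(\bar\epsilon_i\sigma_j)\Lambda_L . \tag{3}$$

Independent chiral rotations of $\epsilon$ and $\sigma$ show that each chirality structure in (3) vanishes separately.

- The terms in $(\epsilon_i,\sigma_j)$ give $\Lambda_L=0$.
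- The terms in $(\epsilon_j,\sigma^i)$ show that $u_i(\epsilon)$ does not depend on $\epsilon_j$.
- For the terms in $(\epsilon^j,\sigma^i)$, take all $\epsilon^j$ along one basis spinor and all $\sigma^i$ along the other. The two terms on the left are then independent, so $u_i=0$.

The $\gamma$-traceless part of (2) now gives $V_\mu{}^3{}_i=0$ and $T_i=0$, and then $\eta^3=0$. The other compensating parameters belong to gauge symmetries of the $\mathcal N=2$ theory and can be dropped.

Thus (1) always acts on the underlying standard Weyl multiplet as the truncation of [10]. It leaves the $\mathcal N=2$ standard Weyl multiplet and an off-shell vector multiplet $Z=(X,\Omega_i,W_\mu,Y_{ij})$, which gauges a group $U(1)_z$. Each $\mathcal N=3$ vector multiplet splits into a neutral on-shell vector multiplet with scalar $\Phi=\xi_3$ and a charged on-shell hypermultiplet with scalars $\xi_i$. Condition (1) does not force either of them to vanish.

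### B. Counting the off-shell truncations

These matter multiplets obey separate linear equations. Any of them may therefore be set to zero, or to a constant multiple of another of the same kind. By a *truncation* we mean (1) together with such a choice. Let $r_V$ vector multiplets and $r_H$ hypermultiplets remain independent. We call the truncation *off-shell* if all their equations can be solved by the dilaton Weyl procedure, that is, by algebraic elimination and by introducing potentials for conserved bosonic currents.

Each multiplet supplies two left-handed spinor equations, (C2) or (C4). The auxiliary fields $\chi^i$ and $\Omega_i$ supply four left-handed spinors, and (C2) contains only $\chi^i$. If $r_V\geq2$ or $r_V+r_H\geq3$, some nonzero combination of the equations is thus free of $\chi^i$ and $\Omega_i$.

Linearize this combination around flat space with constant scalars and $X=T_{ab}=0$. It contains first derivatives of the independent matter spinors, with coefficients that are not all zero, and possibly first derivatives of the gravitini. It contains no undifferentiated field, so it cannot be solved algebraically. An off-shell truncation therefore needs

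$$r_V\le1,\qquad r_V+r_H\le2 . \tag{4}$$

The $3\times k$ matrix $\xi_I^{\mathcal A}$ must also have rank $k$. Its third row has rank at most $\min(r_V,1)$, and its first two rows have rank at most $r_H$. Hence

$$\min(r_V,1)+r_H\ge k,\qquad r_V,r_H\le k . \tag{5}$$

For $k=1$, the solutions of (4) and (5) are $(1,0)$, $(0,1)$ and $(1,1)$. For $k=2$ they are $(1,1)$ and $(0,2)$. The first two cases were shown to be off-shell in [1]. We complete Table I by constructing the other two.

### C. Supersymmetric truncation-III

Take $(r_V,r_H)=(1,1)$ with $\Phi\neq0$ and $\xi_i\ne0$. The vector multiplet equations involve neither $Z$ nor the hypermultiplet, so we solve them first. By [5], they make $T_{ab}$, $\chi^i$, $D$ and $A_\mu$ composite, and they introduce a vector $\tilde C_\mu$ and a two-form $B^V_{\mu\nu}$.

By [10], the hypermultiplet equations can be solved in any Weyl background, including this composite one. They make $\Omega_i$, $Y_{ij}$ and $W_\mu$ composite and introduce a two-form $B_{\mu\nu}$. None of these fields occurs in the first step, so no equation remains. The independent fields are

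$$\{e_\mu^a,\ \psi^i_\mu,\ b_\mu,\ V_\mu{}^i{}_j,\ \Phi,\ \psi_i,\ C_\mu,\ \tilde C_\mu,\ B^V_{\mu\nu}\}\quad\text{and}\quad\{\xi_i,\ \psi_R,\ \theta_L,\ X,\ B_{\mu\nu}\}. \tag{6}$$

They form a $24+24$ vector-dilaton Weyl multiplet and an $8+8$ scalar-tensor multiplet. In $\mathcal D_2$ this truncation is realized by keeping the vector multiplet from $\mathcal A=1$ and the hypermultiplet from $\mathcal A=2$.

To see how it sits in $\mathcal D_1$, use $SU(2)\times U(1)\times U(1)$ to write

$$(\xi_1,\xi_2,\Phi)=\varrho\,(0,\sin\alpha,\cos\alpha),\qquad \tan^2\alpha=|\xi|^2/|\Phi|^2 . \tag{7}$$

The gauge of [1], whose fields we mark with primes, is reached by the following rotation in the $(2,3)$ plane:

$$U=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}.$$

In that gauge, condition (1) reads

$$\cos\alpha\;\epsilon'_L=\sin\alpha\;\epsilon'^{\,2},\qquad \cos\alpha\;\psi'_{\mu L}=\sin\alpha\;\psi'^{\,2}_\mu . \tag{8}$$

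The covariant vector $Y_a'^{\,i}$ of $\mathcal D_1$ equals $V'_a{}^i{}_3$ up to fermions. From $V'=UVU^{-1}+\partial U\,U^{-1}$ we obtain

$$\mathrm{Re}\,Y'^{\,2}_a=-\partial_a\alpha+\text{fermions}. \tag{9}$$

Since $V_\mu{}^3{}_i=\Lambda_L=0$, the current (B2) is the sum of the vector multiplet current and the hypermultiplet current. The two-form of $\mathcal D_1$ is therefore $B'=B^V+B$, up to a gauge transformation. A second two-form appears because, after truncation, each current obeys its own conservation law.

Truncations I and II are the cases $\alpha\equiv0$ and $\alpha\equiv\pi/2$ of (8). In truncation-III, $\alpha(x)$ is an unconstrained field with values in $(0,\pi/2)$.

### D. Truncations at a constant angle

Any constant direction in the gauge of [1] can be brought to the form (8), with constant $\alpha$, by a rigid R-symmetry. For $0<\alpha<\pi/2$ this imposes the extra constraint $|\Phi|^2=\cot^2\!\alpha\,|\xi|^2$. By (C1) and (C3), its variation with $\epsilon_j$ is

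$$\Phi\,\varepsilon^{jk}\psi_k+\cot^2\!\alpha\,(\xi^j\theta_R+\tilde\xi^j\psi_R)=0 . \tag{10}$$

We vary again with $\epsilon_k$ and set the fermions to zero:

$$-\tfrac12\Phi\,\varepsilon^{jk}\gamma\cdot\mathcal F^+\epsilon_k-4i\cot^2\!\alpha\;X\,\xi^{(j}\tilde\xi^{k)}\epsilon_k=0 . \tag{11}$$

The two terms have different Lorentz structures, so $X=0$ and $\mathcal F^+=\frac12(F^++i\tilde F^+)=0$. The second condition says $d\tilde C=\pm{*dC}$, which implies Maxwell's equations for $C_\mu$.

In summary, the two truncations of [1] are the only off-shell truncations of $\mathcal D_1$ with a constant direction. All intermediate directions become off-shell once the angle is allowed to be a field.

## III. Construction of a new $\mathcal N=2$ multiplet with four two-forms

We now take $(r_V,r_H)=(0,2)$. There are two hypermultiplets of equal charge, and the matrix $\Xi=(\xi_i^{\mathcal A})$ is invertible. Their transformations and equations are complex linear in $(\xi_i,\psi_L,\theta_R)$. Contracting the label $\mathcal A$ with any constant $c\in\mathbb C^2$ thus gives a single hypermultiplet, to which the results of [10] apply.

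The current (C6) and the variation (C7) are Hermitian forms in $c$. We accordingly introduce a Hermitian matrix of two-forms $B^{\mathcal{AB}}_{\mu\nu}$ and define

$$J_a^{\mathcal{AB}}=i\Big(\xi^{k\mathcal A}D_a\xi_k^{\mathcal B}-\xi_k^{\mathcal B}D_a\xi^{k\mathcal A}+\tfrac12\bar\theta_R^{\mathcal B}\gamma_a\theta_L^{\mathcal A}+\tfrac12\bar\psi_L^{\mathcal B}\gamma_a\psi_R^{\mathcal A}\Big), \tag{12}$$

$$\begin{aligned}\delta B^{\mathcal{AB}}_{\mu\nu}&=\beta^{\mathcal{AB}}_{\mu\nu}+(\beta^{\mathcal{BA}}_{\mu\nu})^*,\\ \beta^{\mathcal{AB}}_{\mu\nu}&=\bar\epsilon^i\gamma_{\mu\nu}\big(\xi_i^{\mathcal B}\theta_L^{\mathcal A}-\tilde\xi_i^{\mathcal A}\psi_L^{\mathcal B}\big)+\big(2\delta_i^k\,\xi^{l\mathcal A}\xi_l^{\mathcal B}-4\xi^{k\mathcal A}\xi_i^{\mathcal B}\big)\bar\epsilon^i\gamma_{[\mu}\psi_{\nu]k}.\end{aligned} \tag{13}$$

The system to be solved consists of (C4) and (C5) for both hypermultiplets, together with the matrix equation $J_a=\tilde H_a$. We solve it in three steps.

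First, write $D_a\Xi=D_a^{0}\Xi+\mathbb A_a\Xi$, where $(\mathbb A_a)_i{}^j=V_a{}^j{}_i+\frac i2W_a\delta_i^j$ is an arbitrary anti-Hermitian matrix. Let $J_a^0$ be (12) with $D_a$ replaced by $D^0_a$. Then $J_a=J_a^0+2i\,\Xi^\dagger\mathbb A_a\Xi$. Neither $J^0_a$ nor $\tilde H_a$ contains $\mathbb A_a$, so

$$\mathbb A_a=\frac1{2i}\,(\Xi^\dagger)^{-1}(\tilde H_a-J^0_a)\,\Xi^{-1}. \tag{14}$$

Second, the spinor equations read

$$\begin{aligned}(\varepsilon_{ij}\chi^j+i\Omega_i)\,\xi^{i\mathcal A}&=-\big(\gamma^aD_a\psi_R-iX\theta_L-\tfrac18\gamma\cdot T^-\theta_L\big)^{\mathcal A},\\ (\varepsilon_{ij}\chi^j-i\Omega_i)\,\tilde\xi^{i\mathcal A}&=\big(\gamma^aD_a\theta_R-iX\psi_L+\tfrac18\gamma\cdot T^-\psi_L\big)^{\mathcal A}.\end{aligned} \tag{15}$$

The right-hand sides contain none of $\chi^i$, $\Omega_i$, $D$ and $Y_{ij}$. The matrices $\xi^{i\mathcal A}$ and $\tilde\xi^{i\mathcal A}$ are invertible, so (15) determines $\chi^i$ and $\Omega_i$ uniquely.

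Third, the scalar equations form the matrix equation $\mathcal S\equiv\Box_c\Xi+M\Xi+f=0$. Here $M$ is an arbitrary Hermitian matrix, equivalent to $(D,Y_{ij})$. For every $c$, the contracted hypermultiplet already obeys its spinor equations and $J_a=\tilde H_a$. By (C8), $c^\dagger\Xi^\dagger\mathcal S c$ is then real for every $c$, so $\Xi^\dagger\mathcal S$ is Hermitian. It follows that $\Xi^\dagger(\Box_c\Xi+f)$ is Hermitian, and so is

$$M=-(\Box_c\Xi+f)\,\Xi^{-1}. \tag{16}$$

This fixes $D$ and $Y_{ij}$ and solves all eight real scalar equations.

The fields of Table II are thus unconstrained and parametrize the solutions of the system. They transform by the standard Weyl rules, by $\delta X=\bar\epsilon^i\Omega_i$, and by (C3) and (13), with (14)–(16) substituted. For each $c$, the equations are preserved by supersymmetry, and the algebra closes on the contracted hypermultiplet and on $c^\dagger B_{\mu\nu}c$ [10]. These quantities determine both hypermultiplets and the whole matrix $B_{\mu\nu}$. The algebra therefore closes off-shell on the multiplet.

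| Field | $w$ | $c_A$ | Components modulo gauge transformations |
|---|---|---|---|
| $e_\mu^a$ | $-1$ | $0$ | $5$ |
| $b_\mu$ | $0$ | $0$ | $0$ |
| $A_\mu$ | $0$ | $0$ | $3$ |
| $B^{\mathcal{AB}}_{\mu\nu}$ | $0$ | $0$ | $12$ |
| $T^-_{ab}$ | $1$ | $-1$ | $6$ |
| $X$ | $1$ | $-1$ | $2$ |
| $\xi_i^{\mathcal A}$ | $1$ | $0$ | $8-4$ |
| $\psi_\mu^i$ | $-1/2$ | $-1/2$ | $16$ |
| $\psi_R^{\mathcal A},\ \theta_L^{\mathcal A}$ | $3/2$ | $-1/2,\ 1/2$ | $16$ |

*Table II: Independent fields of multiplet IV, with Weyl and chiral weights. The four parameters of $SU(2)\times U(1)_z$ are subtracted from the scalars.*

We have obtained an off-shell $32+32$ multiplet, which to our knowledge is new. It is gauge equivalent to a Poincaré multiplet. Taking $\Xi$ positive Hermitian with unit determinant fixes $SU(2)\times U(1)_z$ and dilatations, the spinors of one hypermultiplet fix $S$-supersymmetry, and $b_\mu=0$ fixes conformal boosts. Where $X\neq0$, its phase fixes $U(1)_A$.

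## IV. Relating the scalar-tensor and tensor multiplets

Given a scalar-tensor multiplet in any Weyl background, define the $U(1)_z$-invariant fields

$$L_{ij}=2i\,\xi_{(i}\tilde\xi_{j)},\qquad \varphi^i=i(\xi^i\psi_L+\tilde\xi^i\theta_L),\qquad G=2\bar X|\xi|^2-i\bar\theta_L\psi_L,\qquad E_{\mu\nu}=B_{\mu\nu}. \tag{17}$$

We show that they obey the tensor multiplet rules (C9), and then that the map is invertible.

The conjugate $L^{ij}=-2i\xi^{(i}\tilde\xi^{j)}$ equals $\varepsilon^{ik}\varepsilon^{jl}L_{kl}$, as required. From (C3) we have $\delta\tilde\xi_j=-\bar\epsilon_j\psi_R-\varepsilon_{jk}\bar\epsilon^k\theta_L$. The $\epsilon_i$ part of $\delta L_{ij}$ is therefore

$$-2i\,\bar\epsilon_{(i}\big(\tilde\xi_{j)}\theta_R+\xi_{j)}\psi_R\big)=2\bar\epsilon_{(i}\varphi_{j)} .$$

The reality condition fixes the other part, so $\delta L_{ij}$ agrees with (C9).

Varying the spinors in $\varphi^i$ and using (A1) gives

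$$-2i\big(\xi^iD_a\tilde\xi^j+\tilde\xi^iD_a\xi^j\big)\gamma^a\epsilon_j-2\bar X|\xi|^2\epsilon^i+2L^{ij}\eta_j . \tag{18}$$

The first coefficient splits into symmetric and antisymmetric parts:

$$-2i\big(\xi^iD_a\tilde\xi^j+\tilde\xi^iD_a\xi^j\big)=D_aL^{ij}+i\varepsilon^{ij}\big(\xi^kD_a\xi_k-\xi_kD_a\xi^k\big). \tag{19}$$

Varying the scalars in $\varphi^i$ and using (A2) gives

$$\begin{aligned}&-i\big[\psi_L(\bar\epsilon^i\theta_L)+\theta_L(\bar\epsilon^i\psi_L)\big]+i\varepsilon^{ij}\big[\psi_L(\bar\epsilon_j\psi_R)-\theta_L(\bar\epsilon_j\theta_R)\big]\\ &\qquad=i(\bar\theta_L\psi_L)\epsilon^i+\tfrac i2\varepsilon^{ij}\big(\bar\theta_R\gamma_a\theta_L+\bar\psi_L\gamma_a\psi_R\big)\gamma^a\epsilon_j .\end{aligned} \tag{20}$$

The sum of (18) and (20) is

$$\delta\varphi^i=(D_aL^{ij}+\varepsilon^{ij}J_a)\gamma^a\epsilon_j-G\epsilon^i+2L^{ij}\eta_j , \tag{21}$$

with $J_a$ as in (C6). Since $J_a=\tilde H_a$, this agrees with (C9). Next, the identities

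$$i\varepsilon_{ij}\varphi^j=\xi_i\theta_L-\tilde\xi_i\psi_L,\qquad 2iL_{ij}\varepsilon^{jk}=2|\xi|^2\delta_i^k-4\xi_i\xi^k \tag{22}$$

turn $\delta E_{\mu\nu}$ in (C9) into $\delta B_{\mu\nu}$ in (C7), term by term.

For $G$, a direct variation gives $\delta_SG=2\bar\eta_i\varphi^i$. Let $\Delta(\epsilon)$ be the difference between its $Q$-variation and the standard one. Both multiplets realize the same algebra on $\varphi^i$, and all their other rules agree. Comparing $[\delta_1,\delta_2]\varphi^i$ gives $\Delta(\epsilon_1)\epsilon_2^i=\Delta(\epsilon_2)\epsilon_1^i$. Taking the two parameters in different $SU(2)$ components shows that $\Delta=0$.

To invert (17), put $L=(\frac12L_{ij}L^{ij})^{1/2}=|\xi|^2$. By (22),

$$\xi_i\xi^k=\tfrac12\big(L\,\delta_i^k-iL_{ij}\varepsilon^{jk}\big). \tag{23}$$

For any nonzero real triplet $L_{ij}$, the right-hand side is Hermitian with eigenvalues $L$ and $0$. It therefore determines $\xi_i$ up to a phase, which is exactly a $U(1)_z$ gauge transformation. The remaining fields are

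$$\psi_L=-\frac{i\,\xi_i\varphi^i}{L},\qquad\theta_L=-\frac{i\,\tilde\xi_i\varphi^i}{L},\qquad \bar X=\frac{G}{2L}-\frac{L_{ij}\bar\varphi^i\varphi^j}{4L^3}. \tag{24}$$

The last formula identifies $Z$, up to normalization, with the composite vector multiplet of the improved tensor multiplet [3,15].

Thus the scalar-tensor multiplet modulo $U(1)_z$ is the tensor multiplet with $L\neq0$, and multiplet II is the standard Weyl multiplet with one tensor multiplet. Multiplet III is the vector-dilaton Weyl multiplet with one tensor multiplet, which is Müller's Poincaré multiplet [5,7]. Its dilaton is the Weyl-invariant ratio

$$L/|\Phi|^2=\tan^2\alpha . \tag{25}$$

Its known two-derivative action describes $\mathcal N=2$ supergravity coupled to one vector multiplet [6,7,16].

## V. Obstruction to pure supergravity

For multiplet II, the improved tensor action is linear in $D$, whose field equation forces $L=0$. This familiar fact does not settle the proposal of [1], because other invariants exist. For example, the kinetic action of $Z$ is quadratic in $Y_{ij}$, and hence in $D$. By (24), it is the $R^2$ invariant of [17]. We now give an argument that covers every local action, for both II and IV.

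Consider a gauge-invariant local action with finitely many derivatives. Suppose it has a Minkowski or anti-de Sitter solution with constant scalars and vanishing vectors and antisymmetric tensors. In the Poincaré gauge, the bosonic fluctuations $\phi$ consist of:

- the metric perturbation $h_{\mu\nu}$;
- $n_1$ abelian gauge vectors $v^r$;
- $n_2$ gauge two-forms $B^s$;
- the two-form $T$, and some scalars and vectors that are invariant under linearized gauge transformations.

For multiplet II, $L_{ij}$ leaves one $U(1)\subset SU(2)$ unbroken. In both multiplets, $U(1)_A$ is unbroken only if $X=0$ in the vacuum. Hence

$$\text{II}:\ (n_1,n_2)=\begin{cases}(1,1)&X\ne0\\(2,1)&X=0\end{cases}\qquad\qquad\text{IV}:\ n_1\le1,\ \ n_2=4 . \tag{26}$$

In pure supergravity, the graviphoton field strength is the two-form in the gravitino variation, which here is $T$. Every other gauge-invariant field must be, on shell, a covariant linear expression in $T$, the Weyl tensor and their derivatives. These carry the Lorentz representations $(j+\frac m2,\frac m2)$ and their conjugates, with $j=1,2$ and $m\geq0$. The list has no scalar, vector or symmetric rank-two tensor, and its only two-forms are $T$ and $*T$.

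We therefore say that the action *describes pure supergravity* if its linearized bosonic equations $\mathsf E\phi=0$ are equivalent to

$$\begin{gathered}\mathcal G_{\mu\nu}(h)=0,\qquad dT=0=d{*T},\qquad dB^s=0,\\ dv^r=a^rT+b^r{*T},\qquad\text{all remaining fields}=0 .\end{gathered} \tag{27}$$

Here $\mathcal G$ is the linearized Einstein operator, including the cosmological term, and $a^r,b^r$ are constants. Equivalence means that each set of equations follows from the other by applying covariant differential operators. We will show that it requires

$$n_2+2-\rho\le n_1,\qquad \rho=\operatorname{rank}\,(a^r,b^r)\le n_1 . \tag{28}$$

The operator $\mathsf E$ comes from an action, so it is formally self-adjoint. Let $t^{\mu\nu}$ and the three-forms $j_r$ be the components of $\mathsf E\phi$ conjugate to $h_{\mu\nu}$ and $v^r$. Gauge invariance gives the identities $\nabla_\mu t^{\mu\nu}=0$ and $dj_r=0$.

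Let $K$ be one of the two-forms $T$, $*T$, $B^s$. By (27), $dK=R_K(\mathsf E\phi)$ for some covariant operator $R_K$. For a function $\lambda$, define $\phi_\lambda=R_K^\dagger(d\lambda)$ by integration by parts, so that

$$\int d\lambda\wedge dK=\int\phi_\lambda\cdot\mathsf E\phi . \tag{29}$$

The left-hand side vanishes for every compactly supported $\phi$. Self-adjointness then gives $\mathsf E\phi_\lambda=0$, so $\phi_\lambda$ solves (27) for every $\lambda$.

On a space of constant curvature, a covariant linear operator on a scalar cannot produce a nonzero two-form. The two-form components of $\phi_\lambda$ thus vanish. Its gauge-invariant scalars and vectors vanish by (27). Covariance restricts the other components to

$$v^r=d\big(p^r(\Box)\lambda\big),\qquad h_{\mu\nu}=\nabla_\mu\nabla_\nu\,p(\Box)\lambda+g_{\mu\nu}\,q(\Box)\lambda , \tag{30}$$

with polynomials $p^r,p,q$ that depend on $K$. The first term of $h_{\mu\nu}$ is pure gauge. The traceless Einstein equation then says that the traceless part of $\nabla_\mu\nabla_\nu q(\Box)\lambda$ vanishes for every $\lambda$. Hence $q=0$.

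Now use global static coordinates on $\mathbb R\times\mathbb R^3$. Let $\phi$ be any smooth configuration with $\mathsf E\phi=0$ outside a fixed spatial ball. The flux $Q_K=\oint K$ through a larger sphere is independent of time. Choose $\lambda$ to depend only on time, rising from $0$ to $1$ in a finite interval.

The supports of $d\lambda$ and $\mathsf E\phi$ meet in a compact set, so (29) applies. With a suitable orientation it gives

$$Q_K=\int\Big(\sqrt{-g}\;t^{\mu\nu}\nabla_\mu\nabla_\nu p(\Box)\lambda\;d^4x+d\big(p^r(\Box)\lambda\big)\wedge j_r\Big)=\sum_{r=1}^{n_1}p^r(0)\int_{\mathbb R^3}j_r . \tag{31}$$

In the last step, the gauge identities make both terms total derivatives. At early times $\lambda=0$. At late times $\nabla_\nu p(\Box)\lambda=0$ and $p^r(\Box)\lambda=p^r(0)$. Every flux is thus a fixed linear combination of $n_1$ charges, and the vectors $(Q_T,Q_{*T},Q_{B^s})$ span a space of dimension at most $n_1$.

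On the other hand, (27) has the following solutions away from the spatial origin. Set $h=0$ and take each $B^s$ to be any constant multiple of the area form of the unit sphere. Take $T$ to be a dyonic Coulomb field whose charges satisfy $a^rQ_T+b^rQ_{*T}=0$ for all $r$. This condition makes $a^rT+b^r{*T}$ exact, so the potentials $v^r$ exist. Cutting the fields off smoothly near the origin gives configurations to which (31) applies. Their fluxes span a space of dimension $n_2+2-\rho$, which proves (28).

We now compare (28) with (26).

- For II with $X\ne0$, the left-hand side is at least $2$, while $n_1=1$.
- For II with $X=0$, a constant $U(1)_A$ rotation is a symmetry that sends $T\to-T$ and leaves $v^r$ fixed. Hence $a^r=b^r=0$. The left-hand side is $3$, while $n_1=2$.
- For IV, the left-hand side is at least $5$, while $n_1\le1$.

The inequality fails in every case, so no local action for multiplet II or IV describes pure supergravity around these vacua. As a check, add one independent vector multiplet to II. By Section IV, this gives the $40+40$ formulation of pure supergravity of [3]. It has $n_1=2$, $n_2=1$ and $\rho=1$, and it saturates (28).

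## VI. Discussions

Aligning the $SU(3)$ frame with the discarded supersymmetry reduces the truncation of an $\mathcal N=3$ dilaton Weyl multiplet to a problem in $\mathcal N=2$ conformal supergravity. That problem has the four off-shell solutions of Table I. The generic truncation of $\mathcal D_1$ is Müller's supergravity, and the truncations of [1] lie at the two ends of the range of its dilaton. The variant multiplet $\mathcal D_2$ also contains Müller's supergravity, along with the new multiplet IV.

The equivalence of Section IV makes the tensor multiplet calculus of [3,15] available for the $32+32$ multiplet of [1]. Section V shows that this multiplet has too few gauge vectors to describe pure supergravity.

A version of the $\mathcal N=3$ construction with three vector multiplets was suggested in [8,9]. Conditions (4) and (5) have no common solution for $k=3$, so that system has no off-shell truncation of the kind studied here.

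We have not classified further nonlinear constraints on the four multiplets, studied the dynamics of multiplet IV beyond Section V, or treated $\mathcal N=4$. In the $\mathcal N=4$ case it would be natural to allow a field-dependent direction from the start.

## Appendix A: Notations and conventions

We use the chiral notation of [1,10], in which complex conjugation moves R-symmetry indices and reverses chirality. The spinors $\epsilon^i$, $\eta_i$, $\psi_\mu^i$, $\chi^i$, $\Omega_i$ and $\varphi^i$ are left-handed. We take $\varepsilon_{12}=\varepsilon^{12}=1$ and $\gamma\cdot T=\gamma^{ab}T_{ab}$, and we symmetrize with unit weight. The supercovariant derivative is $D_a$, and $\Box_c=D^aD_a$. The curvature constraints are those of [5], for which the $S$-connection does not contain $\chi^i$ and the $K$-connection does not contain $D$.

For a doublet we write $|\xi|^2=\xi^i\xi_i$, $\tilde\xi_i=\varepsilon_{ij}\xi^j$ and $\tilde\xi^i=\varepsilon^{ij}\xi_j$. Then

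$$\tilde\xi^i\xi_i=0,\qquad\xi^i\xi_k+\tilde\xi^i\tilde\xi_k=|\xi|^2\delta^i_k . \tag{A1}$$

The Fierz identities that we need are

$$\begin{gathered}\psi_L(\bar\epsilon^i\theta_L)+\theta_L(\bar\epsilon^i\psi_L)=-\epsilon^i(\bar\theta_L\psi_L),\\ \lambda_L(\bar\epsilon_j\lambda_R)=-\tfrac12\gamma^a\epsilon_j(\bar\lambda_R\gamma_a\lambda_L)=\tfrac12\gamma^a\epsilon_j(\bar\lambda_L\gamma_a\lambda_R).\end{gathered} \tag{A2}$$

## Appendix B: $\mathcal N=3$ conformal supergravity: Relevant details

The following results are taken from [1,8,9,10]. The standard Weyl multiplet has gauge fields $e_\mu^a$, $\psi_\mu^I$, $b_\mu$, $A_\mu$, $V_\mu{}^I{}_J$ and covariant fields $\Lambda_L$, $E_I$, $T_{abI}$, $\zeta^I$, $\chi_{IJ}$, $D^I{}_J$. The gravitino transforms as

$$\delta\psi^I_\mu=2\mathcal D_\mu\epsilon^I-\tfrac18\varepsilon^{IJK}\gamma\cdot T_J\gamma_\mu\epsilon_K-\varepsilon^{IJK}(\bar\epsilon_J\psi_{\mu K})\Lambda_L-\gamma_\mu\eta^I . \tag{B1}$$

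The only term of $\mathcal D_\mu\epsilon^I$ that mixes $SU(3)$ components is $-V_\mu{}^I{}_J\epsilon^J$.

The on-shell vector multiplet $(C_\mu,\xi_I,\psi_I,\theta_L)$ has transformations and field equations that are linear in its own fields. In $\mathcal D_1$ these equations are solved in the gauge $\xi_i=0$, $\xi_3\neq0$. The dual field strength of the two-form of $\mathcal D_1$ is

$$i\big(\xi^ID_a\xi_I-\xi_ID_a\xi^I+\tfrac12\bar\theta_R\gamma_a\theta_L+\tfrac12\bar\psi^I\gamma_a\psi_I\big)+O(\Lambda^2). \tag{B2}$$

In $\mathcal D_2$ the equations of two vector multiplets are solved in the gauge $\xi_3^{\mathcal A}=0$, with $\det\xi_i^{\mathcal A}\neq0$.

Under (1), with no compensating rotation, supersymmetry sets

$$\Lambda_L=T_{abi}=E_i=V_\mu{}^3{}_i=\zeta^3=\chi_{ij}=\chi_{33}=D^3{}_i=0 .$$

The remaining fields form the $\mathcal N=2$ standard Weyl multiplet $(e^a_\mu,\psi^i_\mu,b_\mu,A_\mu,V_\mu{}^i{}_j,T_{ab},\chi^i,D)$ and the vector multiplet $Z$. The dictionary is given in eqs. (3.3) and (3.5) of [10]. The $\mathcal N=3$ vector multiplet splits into $(\Phi=\xi_3,\psi_i,C_\mu)$ and $(\xi_i,\psi_R=\psi_3,\theta_L)$.

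## Appendix C: $\mathcal N=2$ conformal supergravity: Relevant details

The on-shell vector multiplet transforms as

$$\delta\Phi=\varepsilon_{jk}\bar\epsilon^j\psi^k,\qquad\delta\psi_i=-\tfrac12\gamma\cdot\mathcal F^+\epsilon_i-2\varepsilon_{ij}\gamma^aD_a\bar\Phi\,\epsilon^j-2\varepsilon_{ij}\bar\Phi\,\eta^j . \tag{C1}$$

Its field equations are

$$\gamma^aD_a\psi_i+2\varepsilon_{ij}\bar\Phi\chi^j=0 \tag{C2}$$

and the supersymmetric partners of this equation. For $\Phi\ne0$ they are solved for $T_{ab}$, $\chi^i$, $D$ and $A_\mu$ by introducing $\tilde C_\mu$ and $B^V_{\mu\nu}$ [5]. Then $\mathcal F^+=\frac12(F^++i\tilde F^+)$, where $F$ and $\tilde F$ are the supercovariant field strengths of $C$ and $\tilde C$.

The hypermultiplet fields $(\xi_i,\psi_L,\theta_R)$ have $U(1)_z$ charge $-\frac12$. In our notation, eqs. (3.11) and (3.12) of [10] read

$$\begin{aligned}\delta\xi_i&=-\bar\epsilon_i\theta_R+\varepsilon_{ij}\bar\epsilon^j\psi_L,\\ \delta\psi_L&=-2\gamma^aD_a\tilde\xi^j\epsilon_j+2i\bar X\xi_j\epsilon^j-2\tilde\xi^j\eta_j,\\ \delta\theta_L&=-2\gamma^aD_a\xi^j\epsilon_j+2i\bar X\tilde\xi_j\epsilon^j-2\xi^j\eta_j,\end{aligned} \tag{C3}$$

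$$\begin{aligned}\gamma^aD_a\psi_R-iX\theta_L-\tfrac18\gamma\cdot T^-\theta_L+(\varepsilon_{ij}\chi^j+i\Omega_i)\xi^i&=0,\\ \gamma^aD_a\theta_R-iX\psi_L+\tfrac18\gamma\cdot T^-\psi_L-(\varepsilon_{ij}\chi^j-i\Omega_i)\tilde\xi^i&=0,\end{aligned} \tag{C4}$$

$$\mathcal S_i\equiv\Box_c\xi_i+M_i{}^j\xi_j+f_i=0, \tag{C5}$$

where

$$M_i{}^j=\big(\tfrac12D-|X|^2\big)\delta_i^j-\tfrac i2\varepsilon_{ik}Y^{kj},\qquad f_i=\tfrac12(\bar\chi_i-i\varepsilon_{ij}\bar\Omega^j)\theta_R-\tfrac12(\varepsilon_{ij}\bar\chi^j+i\bar\Omega_i)\psi_L .$$

The scalar-tensor multiplet [1,10] is obtained by introducing a two-form $B_{\mu\nu}$, with supercovariant dual field strength $\tilde H_a=\frac i{3!}\varepsilon_{abcd}H^{bcd}$, such that

$$\tilde H_a=J_a\equiv i\big(\xi^kD_a\xi_k-\xi_kD_a\xi^k+\tfrac12\bar\theta_R\gamma_a\theta_L+\tfrac12\bar\psi_L\gamma_a\psi_R\big), \tag{C6}$$

$$\delta B_{\mu\nu}=\bar\epsilon^i\gamma_{\mu\nu}(\xi_i\theta_L-\tilde\xi_i\psi_L)+(2|\xi|^2\delta_i^k-4\xi_i\xi^k)\bar\epsilon^i\gamma_{[\mu}\psi_{\nu]k}+\text{h.c.} \tag{C7}$$

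Given (C4) and (C6), the Bianchi identity of $H$ is equivalent to

$$\mathrm{Im}(\xi^i\mathcal S_i)=0 . \tag{C8}$$

For $\xi_i\neq0$, equations (C6), (C4) and the remaining three components of (C5) determine $W_\mu$, $\Omega_i$ and $Y_{ij}$. The algebra closes off-shell on $(\xi_i,\psi_R,\theta_L,X,B_{\mu\nu})$.

The tensor multiplet [2,3,15] transforms as

$$\begin{aligned}\delta L_{ij}&=2\bar\epsilon_{(i}\varphi_{j)}+2\varepsilon_{ik}\varepsilon_{jl}\bar\epsilon^{(k}\varphi^{l)},\\ \delta\varphi^i&=(D_aL^{ij}+\varepsilon^{ij}\tilde H_a)\gamma^a\epsilon_j-G\epsilon^i+2L^{ij}\eta_j,\\ \delta E_{\mu\nu}&=i\varepsilon_{ij}\bar\epsilon^i\gamma_{\mu\nu}\varphi^j+2iL_{ij}\varepsilon^{jk}\bar\epsilon^i\gamma_{[\mu}\psi_{\nu]k}+\text{h.c.},\end{aligned} \tag{C9}$$

where $\tilde H_a$ is now built from $E_{\mu\nu}$, and $\delta_SG=2\bar\eta_i\varphi^i$. These rules contain neither the $S$- nor the $K$-connection, so they do not depend on the choice of curvature constraints. The explicit form of $\delta_QG$ is not needed.
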